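\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\def\X{{\cal X}}
\def\Y{{\cal Y}}
\def\Z{{\cal Z}}
\def\W{{\cal W}}
\def\V{{\cal V}}
\def\E{{\cal E}}
\def\C{{\cal C}}
\def\A{\mathbb{A}}
\def\spc{{\cal S}}
\def\fin{{\rm Fin}}
\def\fun{{\rm Fun}}
\def\map{{\rm Map}}
\def\psh{{\rm PSh}}
\def\sh{{\rm Sh}}
\def\hyp{{\rm hyp}}
\def\et{{\rm \acute et}}
\def\id{{\rm id}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newproof{pf}{Proof}
\newdefinition{ex}[lem]{Example}

\begin{document}
\begin{frontmatter}
\title{Exponentiable Inclusions of Higher Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an inclusion of $\infty$-toposes is exponentiable if and only if it is a proper inclusion followed by an open one, and that the proper inclusions are those whose reflectors are determined by their values on finite complexes. In contrast with spaces, locales, toposes, categories, and posets, such inclusions need not be locally closed. Under finite dimensionality assumptions, hypercompletion is proper for profinite groups, compact Hausdorff spaces, and schemes. Thus, the classical characterization fails for the \'etale $\infty$-topos of every complex variety of positive dimension, and we obtain an unstable strengthening of the Clausen--Mathew theorem that \'etale hypercompletion is smashing.
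\end{abstract}

\begin{keyword}
$\infty$-topos \sep exponentiability \sep glueing \sep locally closed inclusions \sep proper morphisms \sep hypercompletion

\MSC[2020] 18N60 \sep 18B25 \sep 18F10 \sep 14F20 \sep 55M10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Exponentiable inclusions have the same description in five familiar categories. In 1978, Niefield identified the exponentiable subspaces of a topological space as the locally closed ones (see \cite{cart}), and in 1981 she did the same for sublocales and subtoposes \cite{inclusions}. Full subcategories and subposets were treated in \cite{BN} and \cite{posets}. Later, she derived the sufficiency of the condition in all five cases from one theorem on Artin--Wraith glueing in double categories, and noted the lack of a converse at that level of generality \cite{glueing}.

Glueing is also available for $\infty$-toposes, whose exponentiable objects were determined by Anel and Lejay \cite{AL} and by Lurie \cite[21.1.6.12]{SAG}, following Johnstone and Joyal \cite{JJ}. Inclusions present a new difficulty, since a subtopos is no longer determined by the monomorphisms which its reflector inverts. The standard example is the hypercompletion $\X^\hyp\to\X$, which forces Whitehead's theorem to hold and has no effect on sheaves of sets.

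We will determine all exponentiable inclusions of $\infty$-toposes. A subtopos $\Y\subseteq\X$ is exponentiable over $\X$ if and only if it is a \emph{proper subtopos of an open subtopos} (Theorem~\ref{main}). Here, proper has Lurie's meaning of universal base change, and we show that it amounts to the formula
$$LF\simeq\int^{K}F^K\times LK\eqno(\star)$$
for the reflector $L$, where $K$ ranges over finite complexes (Theorem~\ref{proper}). When $\X$ is hypercomplete, the proper subtoposes are the complements of the open ones, and the classical description results.

In general, that description is false. We prove that $\X^\hyp\to\X$ is proper, hence exponentiable, for the classifying $\infty$-topos of a profinite group of finite virtual cohomological dimension, for sheaves on a compact Hausdorff space of finite cohomological dimension, and for the \'etale $\infty$-topos of a scheme with the usual finiteness properties (Theorem~\ref{hyp}). For such a space, all exponentiable inclusions are locally closed precisely when the covering dimension is finite. For such a scheme, this happens precisely when every residue field is separably closed or real closed. The \'etale $\infty$-topos of a finite field has two locally closed subtoposes, and at least continuum many exponentiable ones.

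Intersections of open and proper subtoposes were already considered in \cite{AL}, where proper inclusions are simply called closed. Our examples show that this usage differs from the one given by glueing, which we retain. Martini and Wolf \cite{MW} characterized proper morphisms by the preservation of internal filtered colimits. Formula $(\star)$ is an external counterpart for inclusions, and our proof does not use their theorem. The use of the object classifier in Theorem~\ref{main} is modeled on the injectivity argument of \cite{JJ,AL}.

The closest precedent for Theorem~\ref{hyp} is the theorem of Clausen and Mathew \cite[1.9]{CM} that hypercompletion of \'etale sheaves of \emph{spectra} is smashing. Aoki \cite{Aoki} showed that nothing of this kind occurs with coefficients in a field. For schemes, the Clausen--Mathew theorem follows from ours by stabilization; we do not treat algebraic spaces. We use their result on Nisnevich homotopy dimension, as well as the reduction to henselian stalks which they trace to Thomason.

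Sections~2 and~3 collect background and the three running examples. Formula $(\star)$ is established in Section~4, and turned into a glueing criterion in Section~5. We then characterize exponentiable inclusions (\S6), and finish with hypercompletion (\S7).

\section{Subtoposes}

Here we fix notation and list the facts about $\infty$-toposes that will be needed. Our reference is Lurie \cite{HTT}.

\medskip
Let $\spc$ be the $\infty$-category of spaces, and $\fin$ the full subcategory of finite complexes. A space and the constant sheaf it determines are denoted by the same letter. The $\infty$-category of $\infty$-toposes and geometric morphisms has all small limits. A morphism $\Y\to\X$ is \emph{exponentiable} if $-\times_\X\Y$ has a right adjoint, as an endofunctor of $\infty$-toposes over $\X$. Equivalently, pullback along it has a right adjoint, and so exponentiable morphisms are closed under composition (see \cite{cart}).

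A morphism $i\colon\Y\to\X$ is an \emph{inclusion} if $i_*$ is fully faithful. We then regard $\Y$ as a full subcategory, or \emph{subtopos}, of $\X$ with reflector $L=i_*i^*$. Its objects are called \emph{local}, and the maps inverted by $L$ are called \emph{$L$-equivalences}. Given $p\colon\W\to\X$, we write $\Y_\W=\W\times_\X\Y$.

\begin{enumerate}
\item[(F1)] For every set $R$ of maps of $\X$, there is a subtopos through which a morphism $p$ factors, essentially uniquely, if and only if $p^*$ inverts $R$. Every subtopos arises in this way \cite[5.5.4.2, 6.2.1.1--2]{HTT}. Hence $\Y_\W$ is a subtopos of $\W$. We use the terms local and $L$-equivalence, and the notation $i^*$, for this subtopos too, and write $L_\W$ for its reflector. For morphisms over $\X$, inverse images preserve $L$-equivalences and direct images preserve local objects.

\item[(F2)] For a small $\infty$-category $D$, we have $\fun(D,\X)\simeq\X\times\fun(D,\spc)$ \cite[\S2]{AL}. The pullback of $\Y$ is $\fun(D,\Y)$, whose reflector is computed pointwise.

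\item[(F3)] The pullback of $\Y$ to $\X/U$ is $\Y/i^*U$ \cite[6.3.5.8]{HTT}. Thus, a map over $U$ is an $L$-equivalence if and only if it is one in $\X$. By adjunction, restriction to $\X/U$ preserves local objects.

\item[(F4)] If $\Z$ is also a subtopos of $\X$, then $\Y_\Z=\Y\cap\Z$ as full subcategories (\cite[6.3.3.4]{HTT} in the 2017 version; see \cite[\S2]{AL}).

\item[(F5)] If $\C$ is small and has finite limits, morphisms $\W\to\psh(\C)$ correspond to left exact functors $\C\to\W$. Every $\infty$-topos is a subtopos of such a $\psh(\C)$. Taking $\C$ to be the free finite limit completion of $D$ gives an $\infty$-topos $\A^D$ classifying $D$-shaped diagrams. In particular, $\A=\fun(\fin,\spc)$ classifies objects, and its generic object is the inclusion $O\colon\fin\to\spc$ \cite[\S2]{AL}.
\end{enumerate}

A subterminal object $V$ determines an \emph{open} subtopos $\X/V$ and a \emph{closed} subtopos $\X\setminus V$. The latter is obtained by inverting $\emptyset\to V$, and its reflector takes $F$ to the pushout $V*F$ of $V\leftarrow V\times F\to F$. Since $\X$ is recovered from the two by glueing, the two restriction functors are jointly conservative \cite[\S A.8]{HA}. A subtopos is \emph{locally closed} if it is the intersection of an open and a closed one.

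The \emph{hypercompletion} $\X^\hyp$ is the subtopos whose $L$-equivalences are the $\infty$-connective maps \cite[\S6.5.2]{HTT}. Its objects are called \emph{hypersheaves}, and include all limits of truncated objects. By (F3), its pullback to $\X/U$ is $(\X/U)^\hyp$. If $\X^\hyp=\X$, then $\X$ is called \emph{hypercomplete}. Since $\infty$-connective monomorphisms are equivalences, this is the only case in which $\X^\hyp$ is locally closed.

Given $\Y$, call $g\colon\W'\to\W$ over $\X$ \emph{good} if $g^*$ preserves local objects. The inclusion $i$ is \emph{proper} if every morphism over $\X$ is good. This agrees with \cite[7.3.1.4]{HTT}, because the base change map at a local object $F$ is the reflection $g^*F\to L_{\W'}g^*F$. Proper inclusions are stable under pullback, and closed inclusions are proper.

\begin{lem}\label{good}
If $g\colon\W\to\X$ is good, then $g^*L\simeq L_\W g^*$. If $g_\alpha\colon\W_\alpha\to\X$ are good, the functors $g_\alpha^*$ are jointly conservative, and each $g_\alpha^*F$ is local, then $F$ is local.
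\end{lem}

\begin{pf}
The map $g^*F\to g^*LF$ is an $L$-equivalence with local codomain, and so it is the reflection of $g^*F$. In the second statement, it follows that each $g_\alpha^*$ inverts $F\to LF$.
\end{pf}

Finally, $\X$ has \emph{cohomological dimension} $\le N$ if $H^q(\X,A)=0$, for all sheaves $A$ of abelian groups and all $q>N$. We say the same of an object $U$, if it holds for $\X/U$.

\section{Examples}

We will work with three families of $\infty$-toposes. Each consists of the sheaves of spaces on an ordinary site with finite limits.

\begin{ex}\label{groups}
For a profinite group $G$, let $BG$ be the $\infty$-topos of sheaves on finite continuous $G$-sets. The stalk of $F$ is $\colim F(G/G')$, taken over the open normal subgroups $G'$, and a map is $\infty$-connective if and only if it is an equivalence on stalks. For an open subgroup $H$, we have $BG/(G/H)\simeq BH$. If ${\rm cd}\,G\le c$, then every object of the site has cohomological dimension $\le c+1$ \cite[I.3]{Serre}. An example of Wieland shows that $B\mathbb Z_p$ is not hypercomplete, for any prime $p$ (see \cite[7.2.2.31]{HTT} and \cite{CM}).
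\end{ex}

\begin{ex}\label{spaces}
For a topological space $M$, let $\sh(M)$ be the $\infty$-topos of sheaves on its open sets. Suppose $M$ is compact Hausdorff. For $C$ closed, put $F(C)=\colim_{U\supseteq C}F(U)$, which is the space of global sections of $F|_C$ \cite[7.1.5.6]{HTT}. This identifies $\sh(M)$ with the presheaves on closed sets satisfying
$$F(\emptyset)\simeq*,\quad F(C\cup C')\simeq F(C)\times_{F(C\cap C')}F(C'),\quad F(C)\simeq\colim_{C\subseteq{\rm int}\,C'}F(C')$$
\cite[7.3.4.9]{HTT}. In this description, filtered colimits are pointwise, and $(V*F)(C)\simeq F(C\setminus V)$.

The cohomological dimension of $\sh(M)$ is the classical integral cohomological dimension of $M$, and bounds that of every closed subset \cite[II.16]{Bredon}. Dranishnikov \cite{Dran} constructed a compact metric space for which it is finite, while the covering dimension is infinite.
\end{ex}

\begin{ex}\label{schemes}
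For a quasi-compact quasi-separated scheme $S$, let $S_\et$ and $S_{\rm Nis}$ be the $\infty$-toposes of \'etale and Nisnevich sheaves on the category of finitely presented \'etale $S$-schemes $U$. For $u\in U$, a presheaf has a \emph{henselian stalk} $F^h_u$ and a \emph{geometric stalk} $F_{\bar u}$, namely, its colimits over the Nisnevich neighborhoods of $u$ and the \'etale neighborhoods of a geometric point above $u$. Both define points of $S_{\rm Nis}$, and the second factors through $S_\et^\hyp$.

Call $S$ \emph{cohomologically bounded} if, in addition, it has finite Krull dimension $d$ and the virtual cohomological dimensions of its residue fields have a common bound $c$. Schemes of finite type over $\mathbb Z$, $\mathbb Q$, $\mathbb R$, or a separably closed field are examples. By \cite[1.7, 3.18]{CM}, each $U_{\rm Nis}$ then has homotopy dimension $\le d$, hence cohomological dimension $\le d$, and the henselian stalks are jointly conservative on $S_{\rm Nis}$.

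We will use the \'etale cover
$$S'=S[\tfrac12,x]/(x^2+1)\ \sqcup\ S[\tfrac13,x]/(x^2+x+1)$$
Its residue fields are not formally real. Their absolute Galois groups are therefore torsion-free, by the Artin--Schreier theorem, and have cohomological dimension $\le c$ \cite{Serre65}. The henselian stalks of the higher direct images along $U_\et\to U_{\rm Nis}$ are Galois cohomology groups of residue fields. So, by the Leray spectral sequence, every object of the site of $S'_\et$ has cohomological dimension $\le d+c+1$.
\end{ex}

\section{Proper Inclusions}

The aim of this section is to show that an inclusion is proper exactly when its reflector is given by $(\star)$.

\medskip
Write $\X[O]=\fun(\fin,\X)\simeq\X\times\A$, and call its objects \emph{operations}. Given $p\colon\W\to\X$, each object $F$ of $\W$ is classified by a morphism $\chi_F\colon\W\to\X[O]$ over $\X$ with $\chi_F^*O\simeq F$. Each operation $\Theta$ defines an endofunctor
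$$\Theta_\W(F)=\int^{K\in\fin}F^K\times p^*\Theta(K)$$
of $\W$. We omit the subscript when it is clear.

\begin{lem}\label{operations}
The functors $\Theta_\W$ preserve filtered colimits, commute with inverse images over $\X$, and are computed pointwise on $\fun(D,\W)$. Moreover, $\Theta_\W(F)\simeq\chi_F^*\Theta$, naturally in $\Theta$. In particular, $O_\W$ is the identity, $\Theta\mapsto\Theta_\W$ is left exact, and $\Theta_\X(K)\simeq\Theta(K)$, naturally in $K\in\fin$.
\end{lem}

\begin{pf}
The first sentence holds because the coend is built from colimits and finite limits. Since $O^K=\map(K,-)$, the co-Yoneda lemma gives $\Theta_{\X[O]}(O)\simeq\Theta$. Read pointwise, this is the last assertion, and applying $\chi_F^*$ gives the others.
\end{pf}

Since $O=\map(*,-)$, we have $\map(O,\Theta)\simeq\map(1,\Theta(*))$. Thus, if $\Theta(*)\simeq1$, there is an essentially unique map $O\to\Theta$.

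Now, fix an inclusion $i\colon\Y\to\X$, and let $\eta\colon O\to T$ be the reflection of $O$ in $\X[O]$, so that $T(K)=LK$. Then
\begin{equation}\label{rigid}
\map(T,T)\simeq\map(O,T)\simeq *
\end{equation}
For all $\W$ over $\X$ and $F\in\W$, the map $\eta_F\colon F\to T_\W F$ is $\chi_F^*\eta$, and hence is an $L$-equivalence.

\begin{thm}\label{proper}
The following are equivalent for an inclusion $i\colon\Y\to\X$.
\begin{enumerate}
\item[(a)] $i$ is proper.
\item[(b)] $T_\X F$ is local, for all $F\in\X$; that is, $(\star)$ holds.
\item[(c)] $T_\X$ inverts $L$-equivalences.
\item[(d)] $\eta_F\colon F\to T_\W F$ is the reflection into $\Y_\W$, for all $\W$ over $\X$ and all $F\in\W$.
\end{enumerate}
\end{thm}

\begin{pf}
(a)$\Rightarrow$(b). The object $T$ of $\X[O]$ is local, and $T_\X F\simeq\chi_F^*T$.

(b)$\Rightarrow$(d). By (b), $\eta$ is the reflection on $\X$, and hence on every $\fun(D,\X)$. So $T(\eta_O)$ and $\eta_{T(O)}$ are equivalences in $\X[O]$, and $T$ preserves the pullback of the generic cospan in $\X\times\A^\Lambda$, where $\Lambda=(\cdot\to\cdot\leftarrow\cdot)$. Every object or cospan of $\W$ is the inverse image of the generic one along a morphism over $\X$. Therefore, $T(\eta_F)$ and $\eta_{TF}$ are equivalences, for all $F\in\W$, and $T_\W$ preserves pullbacks. Also, $T_\W(1)\simeq p^*T(*)\simeq1$.

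It follows that $T_\W$ is an accessible left exact localization \cite[5.2.7.4]{HTT}, whose image is a subtopos $\Y'$ of $\W$. Since $T_\W p^*\simeq p^*L$ inverts $L$-equivalences, (F1) gives $\Y'\subseteq\Y_\W$. Thus, $\eta_F$ is an $L$-equivalence with local codomain.

(d)$\Rightarrow$(a). An object $F$ is local if and only if $\eta_F$ is an equivalence, and inverse images preserve this condition.

(d)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(b). For $K\in\fin$, the map $T(\eta_K)\colon TK\to TTK$ is an equivalence, and so $TTK$ is local. Then $\eta_{TK}$ is an $L$-equivalence between local objects, hence an equivalence. Thus, $\eta_{T(O)}$ is an equivalence in $\X[O]$. Applying $\chi_F^*$, we see that $\eta_G$ is an equivalence, for $G=TF$. If $u\colon G\to LG$ is the reflection, then $\eta_{LG}\circ u\simeq T(u)\circ\eta_G$ is an equivalence by (c). So $G$ is a retract of $LG$, and is local.
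\end{pf}

\begin{cor}\label{local}
If $P\to1$ is an effective epimorphism in $\X$ and the pullback of $\Y$ to $\X/P$ is proper, then $\Y$ is proper.
\end{cor}

\begin{pf}
The morphism $g\colon\X/P\to\X$ is good, and $g^*$ is conservative. By Lemma~\ref{good}, the operation attached to the pullback of $\Y$ is $g^*T$. Thus, $g^*TF\simeq Tg^*F$ is local, and so is $TF$, by the same lemma.
\end{pf}

\begin{prop}\label{sandwich}
If $\Y$ is a proper subtopos of $\X$, then $\Z^\hyp\subseteq\Y\subseteq\Z$, for the closed subtopos $\Z=\X\setminus L\emptyset$.
\end{prop}

\begin{pf}
The object $L\emptyset$ is subterminal and $i^*L\emptyset$ is initial, and so $\Y\subseteq\Z$. Suppose $p\colon\W\to\X$ factors through $\Z$, and $\Y_\W$ is degenerate. Then $1\simeq L_\W\emptyset\simeq p^*L\emptyset\simeq\emptyset$, and so $\W$ is degenerate. If a monomorphism $F\to G$ of $\Z$ is an $L$-equivalence, this applies to $\W=(\Z/G)\setminus F$, and shows that $F\to G$ is an equivalence. By \cite[6.5.2.16]{HTT}, every $L$-equivalence of $\Z$ is therefore $\infty$-connective.
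\end{pf}

Locally closed subtoposes of a hypercomplete $\X$ are hypercomplete. Indeed, an $\infty$-connective map of $\X/V$ or $\X\setminus V$ is $\infty$-connective in $\X$, as one sees in the second case by restricting to the two pieces. So, every proper subtopos of a hypercomplete $\infty$-topos is closed.

Closed subtoposes are classified by the Sierpinski $\infty$-topos $\fun(\Delta^1,\spc)$. Proper ones are classified by a thickening of it.

\begin{cor}\label{classifier}
There is an $\infty$-topos $\cal P$ such that $\map(\X,{\cal P})$ is naturally equivalent to the set of proper subtoposes of $\X$. Moreover, ${\cal P}^\hyp\simeq\fun(\Delta^1,\spc)$.
\end{cor}

\begin{pf}
Consider the operations $\Theta$ such that $\Theta(*)\simeq1$, the resulting map $\eta\colon O\to\Theta$ makes $\Theta(\eta_O)$ and $\eta_{\Theta(O)}$ equivalences, and $\Theta$ preserves the pullback of the generic cospan. Read pointwise, each condition asks that a set of maps of $\X$ be invertible, and the formation of these maps commutes with inverse images. So these operations are classified by a subtopos $\cal P$ of $\A^\fin$.

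As in the proof of Theorem~\ref{proper}, each such $\Theta_\X$ is the reflector of a subtopos. The operation attached to it is $\Theta$, and so it is proper by (b). Conversely, the operation $T$ of a proper subtopos satisfies the three conditions, determines the subtopos, and has no nontrivial automorphisms by (\ref{rigid}). Naturality follows from (d). Finally, $\cal P$ and $\fun(\Delta^1,\spc)$ represent the same functor on hypercomplete $\infty$-toposes, and the last statement follows from \cite[6.5.2.13]{HTT}.
\end{pf}

A spectrum object of $\X$ is called local if all its terms are. The reflector onto these objects is again denoted by $L$.

\begin{prop}\label{smashing}
If $\Y$ is proper, then $L$ is smashing on ${\rm Sp}(\X)$; that is, $LE\simeq L\mathbb S\otimes E$, where $\mathbb S$ is the unit.
\end{prop}

\begin{pf}
The local spectra form a stable subcategory. It is closed under filtered colimits, since $L\simeq T_\X$ on $\X$, and hence under all colimits. So $L\mathbb S\otimes\Sigma^\infty_+K$ is local, for $K\in\fin$, which says that $L\mathbb S\otimes\Sigma^\infty_+O$ is local in ${\rm Sp}(\X[O])$. Since $\chi_F$ is good, $L\mathbb S\otimes\Sigma^\infty_+F$ is local, for every $F\in\X$. The objects $\Sigma^\infty_+F$ generate under shifts and colimits, and so every $L\mathbb S\otimes E$ is local. Finally, $E\to L\mathbb S\otimes E$ is inverted by the symmetric monoidal functor $i^*$.
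\end{pf}

\section{Glueing}

In our examples, properness can be tested using filtered colimits and the decompositions of $\X$ into an open and a closed piece.

\medskip
A \emph{stratum} of $\X$ is a morphism $(\X\setminus V)/U\to\X$, where $V$ is subterminal and $U$ is any object of $\X\setminus V$. Call $F$ \emph{constructible} if there is a family of strata, with jointly conservative inverse images, on each of which $F$ becomes a constant finite complex.

\begin{lem}\label{constructible}
In $BG$, $\sh(M)$, and $S_\et$, every object is a filtered colimit of constructible objects.
\end{lem}

\begin{pf}
Every sheaf is a colimit of representables. Writing the indexing simplicial set as the union of its finite subcomplexes, we see that it is a filtered colimit of finite colimits of representables. A finite colimit of finite sets is a finite complex. So it suffices to find, for a finite diagram of representables $U_1,\dots,U_n$, a jointly conservative family of strata on which it becomes a constant diagram of finite sets. This concerns only sheaves of sets.

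For $BG$, take $V=\emptyset$ and $U=G/G'$, where $G'$ is an open normal subgroup acting trivially on each $U_j$.

For $\sh(M)$, take $V=\bigcup_{j\notin I}U_j$ and $U=\bigcap_{j\in I}U_j$, for each $I\subseteq\{1,\dots,n\}$. These strata are jointly conservative, by $n$ applications of glueing, and on each of them every $U_j$ is empty or terminal.

For $S_\et$, there is a finite partition of $S$ into locally closed subschemes on which every $U_j$ is a locally constant sheaf of finite sets \cite[IX.2]{SGA4}. Refine it to the partition generated by finitely many open sets. As in the previous case, the corresponding locally closed subtoposes are jointly conservative, and their sheaves of sets are the \'etale sheaves on the pieces \cite[VIII.6]{SGA4}. On each piece, a finite diagram of finite locally constant sheaves becomes constant on a cover.
\end{pf}

\begin{prop}\label{criterion}
Suppose every object of $\X$ is a filtered colimit of constructible objects. Then a subtopos $\Y$ is proper if and only if it is closed in $\X$ under filtered colimits and under $F\mapsto V*F$, for every subterminal $V$.
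\end{prop}

\begin{pf}
By (F4), the second condition says that every closed inclusion into $\X$ is good. So both conditions are necessary, since $L\simeq T_\X$ preserves filtered colimits when $\Y$ is proper.

Conversely, assume the two conditions. Then every stratum $g$ is good, by (F3). If $g^*F$ is a finite complex $K$, then
$$g^*TF\simeq Tg^*F\simeq Tg^*K\simeq g^*LK$$
is local. By Lemma~\ref{good}, $TF$ is local whenever $F$ is constructible. Since $T$ preserves filtered colimits, $TF$ is local for all $F$, and Theorem~\ref{proper} applies.
\end{pf}

\section{Exponentiable Inclusions}

We first give a short argument for the converse in the five classical cases. The conclusion is known in each of them, but the proof is the model for the main theorem.

\medskip
Suppose $\C$ has finite limits and an object $\Sigma$ with points $t$ and $f$, such that every morphism $W\times\Sigma\to\Sigma$ is determined by its restrictions along $t$ and $f$. Call a pullback of $(t,f)\colon1\to\Sigma\times\Sigma$ locally closed.

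\begin{prop}\label{classical}
Suppose $Y\to X$ is exponentiable in $\C$, and every morphism $Y_W\to\Sigma$ extends to $W$, for all $W\to X$. Then $Y\to X$ factors through a locally closed $Z\to X$ such that, for all $W\to Z$, morphisms $W\to\Sigma$ are determined by their restrictions to $Y_W$.
\end{prop}

\begin{pf}
Let $E=(X\times\Sigma)^Y$, and extend the evaluation $Y_E\to\Sigma$ to $E$. Composing with the transpose $X\times\Sigma\to E$ of the projection gives $\theta\colon X\times\Sigma\to\Sigma$. For $p\colon W\to X$ and $a\colon W\to\Sigma$, the morphism $\theta(p,a)$ agrees with $a$ on $Y_W$, and depends only on the restriction of $a$ to $Y_W$. Let $Z$ be given by $\theta(-,t)=t$ and $\theta(-,f)=f$. Then $Y\to X$ factors through $Z$, and $\theta$ is the projection on $Z\times\Sigma$. Thus, $a=\theta(p,a)$ whenever $p$ factors through $Z$.
\end{pf}

Take $\Sigma$ to be the Sierpinski object in spaces, posets, categories, locales, or Grothendieck toposes, and $Y\to X$ an inclusion. Then $W\to Z$ is empty whenever $Y_W$ is. Letting $W$ be a point in the first three cases, and the complement of a $Y$-dense monomorphism in the last two, we get $Y=Z$. For $\infty$-toposes, this reasoning gives only $\Z^\hyp\subseteq\Y\subseteq\Z$, and we must replace $\Sigma$ by $\A$. We begin with the construction of exponentials.

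\begin{prop}\label{sufficient}
Proper inclusions and open inclusions of $\infty$-toposes are exponentiable.
\end{prop}

\begin{pf}
It suffices to represent the functor $\W\mapsto\map(\Y_\W,\V)$ by an $\infty$-topos $\Phi(\V)$ over $\X$, for every $\V$. Indeed, if $\V$ lies over $\X$, the exponential is then $\Phi(\V)\times_{\Phi(\X)}\X$, where $\X\to\Phi(\X)$ corresponds to $i$. By (F5), we may assume $\V$ is obtained from $\psh(\C)$ by inverting a set $R$, where $\C$ has finite limits.

Suppose $i$ is proper. By Theorem~\ref{proper}(d), a left exact functor $\C\to\Y_\W$ is a left exact $\varphi\colon\C\to\W$ such that $\eta_{\varphi(c)}$ is an equivalence, for all $c$. If $\varphi^*\colon\psh(\C)\to\W$ is the inverse image determined by $\varphi$, then the one with values in $\Y_\W$ is $T_\W\varphi^*$. Since $T$ and $\eta$ commute with inverse images, we can take $\Phi(\V)$ to be the subtopos of $\X\times\psh(\C)$ which inverts $\eta_c$, for $c\in\C$, and $T(r)$, for $r\in R$.

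Suppose $\Y=\X/U$, with $U$ subterminal. Let $\C^+$ be $\C$ with a new terminal object adjoined. It has finite limits, the old terminal object $e$ is subterminal in it, and $\psh(\C)\simeq\psh(\C^+)/e$. Left exact functors $\C\to\W/p^*U$ correspond to left exact functors $\C^+\to\W$ taking $e$ to $p^*U$. So we can take $\Phi(\V)$ to be the subtopos of $\X\times\psh(\C^+)$ which inverts $R$ and the two projections $U\leftarrow U\times e\to e$.
\end{pf}

\begin{lem}\label{retract}
Suppose there is an operation $\Theta$ such that $\Theta(*)\simeq1$, $i^*\Theta\simeq i^*O$, and $\Theta_\X$ inverts $L$-equivalences. Then $i$ is proper.
\end{lem}

\begin{pf}
Let $\varepsilon\colon O\to\Theta$ be the unique map. The functor $\Theta_{\X[O]}$ is computed pointwise, and so it inverts $\eta\colon O\to T$. Thus, we have maps
$$T\stackrel{\varepsilon_T}{\longrightarrow}\Theta(T)\simeq\Theta(O)\simeq\Theta\longrightarrow L\Theta\simeq LO=T$$
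in $\X[O]$. The composite is the identity, by (\ref{rigid}). Hence $T_\X$ is a retract of $\Theta_\X$, and so it inverts $L$-equivalences. Now apply Theorem~\ref{proper}(c).
\end{pf}

\begin{thm}\label{main}
The following are equivalent for an inclusion $i\colon\Y\to\X$ of $\infty$-toposes.
\begin{enumerate}
\item[(a)] $i$ is exponentiable.
\item[(b)] The exponential $(\X\times\A)^\Y$ over $\X$ exists.
\item[(c)] $\Y$ is a proper subtopos of an open subtopos of $\X$.
\end{enumerate}
\end{thm}

\begin{pf}
Proposition~\ref{sufficient} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear.

Assume (b), and let $\E$ be the exponential. There is an object $J$ of $\Y_\E$ such that every object of $\Y_\W$ is the inverse image of $J$ along an essentially unique morphism $\W\to\E$ over $\X$. Let $J'$ be the direct image of $J$ in $\E$, so that $i^*J'\simeq J$. Let $\pi\colon\X[O]\to\E$ classify $i^*O$, and consider the operation $\Theta=\pi^*J'$. Then $i^*\Theta\simeq i^*O$.

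We claim that $\Theta_\W$ inverts $L$-equivalences, for every $\W$. By Lemma~\ref{operations}, $\Theta_\W(F)\simeq(\pi\chi_F)^*J'$, and $\pi\chi_F$ classifies $i^*F$. So the equivalence class of $\Theta_\W(F)$ depends only on that of $i^*F$. Apply this to $\fun(\Delta^1,\W)$, the glueing of $\W$ to itself along the identity. If $u\colon F\to G$ is an $L$-equivalence of $\W$, then $i^*u$ and $i^*\id_F$ are equivalent objects of $\fun(\Delta^1,\Y_\W)$. Hence the arrow $\Theta_\W(u)$ is equivalent to the arrow $\Theta_\W(\id_F)$, which proves the claim.

Let $P=\Theta(*)$, and let $U$ be the image of $P\to1$. Since $i^*P\simeq1$, we have $i^*U\simeq1$, and so $\Y\subseteq\X/U$. As $*$ is terminal in $\fin$, there is a map from $\Theta$ to the constant operation $P$. Over $\X/P$, the latter has a tautological point, and we form the operation
$$\Theta'=\Theta\times_P1$$
over $\X/P$. Then $\Theta'(*)\simeq1$, and $i^*\Theta'\simeq i^*O$ because $i^*P\simeq1$. Moreover, $\Theta'(F)\simeq\Theta(F)\times_P1$, naturally in $F\in\X/P$, and so $\Theta'$ inverts $L$-equivalences. By Lemma~\ref{retract}, the pullback of $\Y$ to $\X/P$ is proper. Since $P\to U$ is an effective epimorphism, Corollary~\ref{local} shows that $\Y$ is proper in $\X/U$.
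\end{pf}

Combining this with Proposition~\ref{sandwich} and the remark following it, we get:

\begin{cor}\label{hypercomplete}
Every exponentiable subtopos $\Y$ of $\X$ satisfies $\Z^\hyp\subseteq\Y\subseteq\Z$, for some locally closed $\Z$. If $\X$ is hypercomplete, then an inclusion into $\X$ is exponentiable if and only if it is locally closed.
\end{cor}

\section{The Hypercompletion}

It remains to produce proper inclusions which are not closed. We will check the two conditions of Proposition~\ref{criterion} for hypersheaves. The first two lemmas are forms of the convergence of Postnikov towers in finite cohomological dimension, which goes back to Jardine \cite{Jardine}.

\medskip
Call a tower $(P_n)$ of spaces \emph{$N$-convergent} if $P_{n+1}\to P_n$ is $(n-N)$-connective, for all $n>N$. By the Milnor sequence, $\lim_mP_m\to P_n$ is then $(n-N)$-connective. Since filtered colimits preserve connectivity, they commute with limits of $N$-convergent towers, for fixed $N$.

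\begin{lem}\label{tower}
If $\X$ has cohomological dimension $\le N$ and $F\in\X$, then the tower of global sections $\Gamma(\tau_{\le n}F)$ is $N$-convergent.
\end{lem}

\begin{pf}
For $n>N$, the fiber of $\tau_{\le n+1}F\to\tau_{\le n}F$ over a global section is an $(n+1)$-gerbe, banded by a sheaf $A$ of abelian groups. It is classified by an element of $H^{n+2}(\X,A)=0$, and so it is $K(A,n+1)$ \cite[7.2.2.28]{HTT}. The $j$th homotopy group of its space of sections is $H^{n+1-j}(\X,A)$, which vanishes for $j\le n-N$.
\end{pf}

\begin{lem}\label{filtered}
Suppose $\X$ is $BG$ or $S_\et$, and every object of its site has cohomological dimension $\le N$. Then every hypersheaf $F$ satisfies $F\simeq\lim_n\tau_{\le n}F$, and hypersheaves are closed under filtered colimits.
\end{lem}

\begin{pf}
By Lemma~\ref{tower}, $\lim_m\tau_{\le m}F\to\tau_{\le n}F$ is $(n-N)$-connective on every object of the site, and hence as a map of sheaves. So $F\to\lim_m\tau_{\le m}F$ is $\infty$-connective. If $F$ is a hypersheaf, this is a map of hypersheaves, and so is an equivalence.

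Let $(F_\alpha)$ be a filtered diagram of hypersheaves. In presheaves, we then have
$$\colim_\alpha F_\alpha\simeq\lim_n\colim_\alpha\tau_{\le n}F_\alpha$$
The topology is generated by finite covering families, and so the sheaf condition on $n$-truncated presheaves involves only finite limits. Thus, each $\colim_\alpha\tau_{\le n}F_\alpha$ is an $n$-truncated sheaf, and their limit is a hypersheaf.
\end{pf}

\begin{lem}\label{stalks}
Suppose every object of the site of $S_\et$ has cohomological dimension $\le N$. If a map $F\to F'$ of \'etale hypersheaves is an equivalence on the geometric stalk at $u$, then it is an equivalence on the henselian stalk at $u$.
\end{lem}

\begin{pf}
By the two previous lemmas, $F^h_u\simeq\lim_n(\tau_{\le n}F)^h_u$, and likewise for $F'$. Geometric stalks commute with truncation, and so we may assume $F$ and $F'$ are $n$-truncated.

Let $G$ be the absolute Galois group of $k(u)$. Finite $G$-sets correspond to finite \'etale schemes over the henselization at $u$, and these spread out to Nisnevich neighborhoods of $u$. Taking the colimit over such neighborhoods, $F$ defines a presheaf on finite $G$-sets whose value at the point is $F^h_u$ and whose stalk is $F_{\bar u}$. It is a sheaf, because covers spread out and the sheaf condition again involves only finite limits. Thus, $F\to F'$ induces a map of truncated objects of $BG$ which is an equivalence on stalks, and hence an equivalence.
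\end{pf}

\begin{thm}\label{hyp}
The inclusion $\X^\hyp\to\X$ is proper, and hence exponentiable, in each of the following cases.
\begin{enumerate}
\item[(a)] $\X=BG$, where $G$ is a profinite group of finite virtual cohomological dimension.
\item[(b)] $\X=\sh(M)$, where $M$ is a compact Hausdorff space of finite cohomological dimension.
\item[(c)] $\X=S_\et$, where $S$ is a cohomologically bounded scheme.
\end{enumerate}
\end{thm}

\begin{pf}
By Lemma~\ref{constructible}, we can use Proposition~\ref{criterion}.

(a) By Corollary~\ref{local}, we may pass to an open subgroup, and assume ${\rm cd}\,G$ is finite. Hypersheaves are closed under filtered colimits, by Lemma~\ref{filtered}. The other condition is trivial, since $\emptyset$ and $1$ are the only subterminal objects.

(b) Let $N$ be the cohomological dimension. Given a sheaf $F$, put
$$\widehat F(C)=\lim_n(\tau_{\le n}F)(C)$$
for $C$ closed. Restriction commutes with truncation, and so these towers are $N$-convergent, by Lemma~\ref{tower} applied to $\sh(C)$. Their limits therefore commute with filtered colimits, and $\widehat F$ satisfies the three conditions of Example~\ref{spaces}. Thus, $\widehat F$ is the limit of the sheaves $\tau_{\le n}F$, and is a hypersheaf. Taking $C$ to be a point shows that $F\to\widehat F$ is an equivalence on stalks, and hence $\infty$-connective. So $F$ is a hypersheaf if and only if
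$$F(C)\simeq\lim_n(\tau_{\le n}F)(C)\quad\hbox{for all closed } C$$
This condition is preserved by filtered colimits, which commute with $\tau_{\le n}$ and with evaluation at $C$. If it holds for $F$, then applying it to $C\setminus V$ gives $V*F\simeq\lim_n(V*\tau_{\le n}F)$. The reflector $V*-$ is left exact, and so this is a limit of truncated objects. Hence $V*F$ is a hypersheaf.

(c) By Corollary~\ref{local}, we may replace $S$ by the cover $S'$ of Example~\ref{schemes}, so that Lemmas~\ref{filtered} and~\ref{stalks} apply. The first gives closure under filtered colimits.

Let $F$ be a hypersheaf and $V\subseteq S$ an open set. Let $P$ be the pushout of $V\leftarrow V\times F\to F$ in $S_{\rm Nis}$, and let $P\to Q$ be its reflection into \'etale hypersheaves. The \'etale sheafification of $P$ is $V*F$. So it suffices to show that $P\to Q$ is an equivalence, and this can be checked on the henselian stalk at each $u$.

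If $u$ lies over $V$, both stalks are contractible, since $P\times V\simeq V\simeq Q\times V$. Otherwise, both $V^h_u$ and $V_{\bar u}$ are empty, and so $F\to P$ is an equivalence on the henselian and geometric stalks at $u$. The geometric stalk also inverts $P\to Q$. Thus, $F\to Q$ is a map of hypersheaves which is an equivalence on the geometric stalk. By Lemma~\ref{stalks}, it is one on the henselian stalk, and hence so is $P\to Q$.
\end{pf}

With Proposition~\ref{smashing}, part (c) recovers \cite[1.9]{CM} for schemes. The same proposition shows that some assumption on dimension is needed. If $\X^\hyp$ is exponentiable over $\X$, it is proper, since it lies in no smaller open subtopos. Every sheaf $E$ of $H\mathbb Z$-modules is then a hypersheaf, being a retract of $H\mathbb Z\otimes E$. This fails for the Borel--Moore chains on the Hilbert cube \cite[6.5.4.8]{HTT}.

We can now say exactly when the classical description survives in (b) and (c). By Corollary~\ref{hypercomplete} and Theorem~\ref{hyp}, it does so if and only if $\X$ is hypercomplete.

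\begin{cor}\label{compacta}
Suppose $M$ is a compact Hausdorff space of finite cohomological dimension. Then every exponentiable inclusion into $\sh(M)$ is locally closed if and only if $M$ has finite covering dimension. In particular, this fails for Dranishnikov's space.
\end{cor}

\begin{pf}
If $M$ has finite covering dimension, then $\sh(C)$ has finite homotopy dimension, for every closed $C$. So evaluation at $C$ inverts $\infty$-connective maps \cite[7.2.3.6, 7.2.1.7]{HTT}, and $\sh(M)$ is hypercomplete.

Conversely, suppose $\sh(M)$ is hypercomplete and has cohomological dimension $N$. Put $m=N+2$. By the proof of Theorem~\ref{hyp}(b), $F(M)\to(\tau_{\le N+1}F)(M)$ is surjective on components, and so every $m$-connective sheaf has a global section. Let $C$ be closed with complement $V$. The map $S^m\to V*S^m$ is $m$-connective, as one sees on stalks, and hence it is surjective on components of global sections. By \cite[7.1.0.1]{HTT}, this says that $[M,S^m]\to[C,S^m]$ is surjective. By Borsuk's homotopy extension theorem, every continuous map $C\to S^m$ extends to $M$. This is Alexandroff's criterion for $\dim M\le m$.
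\end{pf}

\begin{cor}\label{etale}
Suppose $S$ is cohomologically bounded. Then every exponentiable inclusion into $S_\et$ is locally closed if and only if every residue field of $S$ is separably closed or real closed.
\end{cor}

\begin{pf}
Note that $S_\et$ is hypercomplete if and only if $S'_\et$ is. If the condition on residue fields holds, those of $S'$ are separably closed. So its \'etale and Nisnevich topologies agree, and $S'_\et$ is hypercomplete.

Otherwise, by the Artin--Schreier theorem, the absolute Galois group $G$ of some point $s$ of $S'$ is infinite. Being torsion-free, it has a closed subgroup $H\cong\mathbb Z_p$, for some $p$. Let $g$ be the composite $BH\to BG\to S'_\et$, and let $A\to A'$ be any $\infty$-connective map of $BH$.

For each open normal $G'\subseteq G$, there is a point $u$ over $s$, in some \'etale $S'$-scheme, whose residue field is the extension with group $G/G'$. The neighborhoods of $u$ having no other point over $s$ are cofinal, and so
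$$(g_*A)^h_u\simeq A(G/G'),\qquad (g_*A)_{\bar u}\simeq\colim_{G''}A(G/G'')$$
where $G''$ ranges over open normal subgroups, and the quotients are regarded as $H$-sets. As a profinite $H$-space, $G\cong H\times Z$, where $Z=\lim Z_j$ is a profinite set with trivial action \cite[I.1.2]{Serre}. Therefore, $(g_*A)_{\bar u}\simeq\colim_j(A_0)^{Z_j}$, where $A_0$ is the stalk of $A$. It follows that $g_*A\to g_*A'$ is an equivalence on the geometric stalk at $u$.

Suppose $S'_\et$ were hypercomplete. By Lemma~\ref{stalks}, $A(G/G')\to A'(G/G')$ would be an equivalence, for all $G'$. Now, $G/G'$ is a nonempty sum of copies of $H/(H\cap G')$, and so has the latter as a retract. Since these objects generate $BH$, the map $A\to A'$ would be an equivalence. Thus, $B\mathbb Z_p$ would be hypercomplete, contrary to Example~\ref{groups}.
\end{pf}

Finally, the hypercompletion is far from the only new example.

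\begin{cor}
The \'etale $\infty$-topos of a finite field has exactly two locally closed subtoposes, and at least $2^{\aleph_0}$ exponentiable ones.
\end{cor}

\begin{pf}
This $\infty$-topos is $B\widehat{\mathbb Z}$, which has two subterminal objects. For a set $I$ of primes, let $G_I=\prod_{p\in I}\mathbb Z_p$, and let $\Y_I$ be the pullback of $(BG_I)^\hyp$ along $B\widehat{\mathbb Z}\to BG_I$. Since ${\rm cd}\,G_I\le1$, the subtopos $\Y_I$ is proper, and hence exponentiable.

If $p\notin I$, then $B\mathbb Z_p\to BG_I$ factors through $\spc$, and so $B\mathbb Z_p\to B\widehat{\mathbb Z}$ factors through $\Y_I$. If $p\in I$, there is no such factorization, for otherwise the identity of $B\mathbb Z_p$ would factor through the hypercomplete $\infty$-topos $(BG_I)^\hyp$. Thus, $\Y_I$ determines $I$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AL} M. Anel, D. Lejay, Exponentiable higher toposes, arXiv:1802.10425.

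\bibitem{Aoki} K. Aoki, The smashing spectrum of sheaves, arXiv:2406.03969.

\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, Th\'eorie des topos et cohomologie \'etale des sch\'emas, Lecture Notes in Math. 269, 270, 305, Springer, 1972--73.

\bibitem{Bredon} G. Bredon, Sheaf Theory, second ed., Springer, 1997.

\bibitem{BN} M. Bunge, S. Niefield, Exponentiability and single universes, J. Pure Appl. Algebra 148 (2000) 217--250.

\bibitem{CM} D. Clausen, A. Mathew, Hyperdescent and \'etale $K$-theory, Invent. Math. 225 (2021) 981--1076.

\bibitem{Dran} A. N. Dranishnikov, On a problem of P. S. Aleksandrov, Mat. Sb. 135 (1988) 551--557.

\bibitem{Jardine} J. F. Jardine, Simplicial presheaves, J. Pure Appl. Algebra 47 (1987) 35--87.

\bibitem{JJ} P. Johnstone, A. Joyal, Continuous categories and exponentiable toposes, J. Pure Appl. Algebra 25 (1982) 255--296.

\bibitem{HTT} J. Lurie, Higher Topos Theory, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009; corrected version, 2017.

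\bibitem{HA} J. Lurie, Higher Algebra, 2017.

\bibitem{SAG} J. Lurie, Spectral Algebraic Geometry, 2018.

\bibitem{MW} L. Martini, S. Wolf, Proper morphisms of $\infty$-topoi, arXiv:2311.08051.

\bibitem{inclusions} S. Niefield, Cartesian inclusions: locales and toposes, Comm. Algebra 9 (1981) 1639--1671.

\bibitem{cart} S. Niefield, Cartesianness: topological spaces, uniform spaces, and affine schemes, J. Pure Appl. Algebra 23 (1982) 147--167.

\bibitem{posets} S. Niefield, Exponentiable morphisms: posets, spaces, locales, and Grothendieck toposes, Theory Appl. Categ. 8 (2001) 16--32.

\bibitem{glueing} S. Niefield, The glueing construction and double categories, J. Pure Appl. Algebra 216 (2012) 1827--1836.

\bibitem{Serre65} J.-P. Serre, Sur la dimension cohomologique des groupes profinis, Topology 3 (1965) 413--420.

\bibitem{Serre} J.-P. Serre, Galois Cohomology, Springer, 1997.

\end{thebibliography}

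\end{document}
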